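\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Var}{\operatorname{Var}}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\title{The optimal dimension-free error of the tube method\\ for the moment index in projection pursuit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For normal data in $\R^q$, the maximum of the moment index of Jones and Sibson has a limiting tail probability $P$, which Kuriki and Takemura approximated by a tube formula $T$. Their error bound is asymptotic in the threshold, with $q$ fixed. We prove that $|P-T|\le CP^{3/2}$ whenever $P\le 1/2$, where $C$ depends neither on the dimension nor on the threshold, and that the exponent $3/2$ is the best possible. For the modified formula $1-e^{-T}$, the constant tends to zero as $q\to\infty$. For each fixed $q$, we also determine the sign, the exact order and the leading constant of the error.
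\end{abstract}

\section{Introduction}

\subsection{Significance of the moment index in many dimensions}

Suppose that an i.i.d.\ sample of size $n$ is observed in $\R^q$, $q\ge2$. For a direction $h\in\S^{q-1}$, let $B_{1,n}(h)$ and $B_{2,n}(h)$ be the skewness and the excess kurtosis of the projected sample. Projection pursuit with the moment index of Jones and Sibson \cite{JS} looks for the maximizer of
\[
 I_n(h)=\frac n6B_{1,n}(h)^2+\frac n{24}B_{2,n}(h)^2 .
\]
To decide whether the direction found reflects real structure, one needs the distribution of the maximum for normal data.

Kuriki and Takemura \cite{KT} showed that this maximum converges in distribution, as $n\to\infty$, to the maximum of
\begin{equation}\label{I}
 I(h)=Z_1(h)^2+Z_2(h)^2,\qquad
 Z_1(h)=\langle h^{\otimes3},\xi_1\rangle,\quad
 Z_2(h)=\langle h^{\otimes4},\xi_2\rangle,
\end{equation}
where $\xi=(\xi_1,\xi_2)$ is standard normal in $\R^p$, $p=q^3+q^4$. Put $P(c)=\Pr(\max_hI(h)\ge c^2)$. The main theorem of \cite{KT} gives an explicit tube formula $T(c)$ such that, for fixed $q$,
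\begin{equation}\label{KT}
 P(c)=T(c)+O\bigl(c^{p-2}e^{-25c^2/32}\bigr),\qquad c\to\infty .
\end{equation}

Projection pursuit is meant for data with many variables, and the critical value $c^2$ at a given significance level is of order $q$. Formula (\ref{KT}) gives no information there. Its constant depends on $q$, and the function in its remainder does not begin to decrease until $c^2$ is of order $q^4$. In this paper we show that the relative error of the tube formula is at most a constant times the square root of the $p$-value, in all dimensions at once, and that no higher power is possible. We also replace the remainder in (\ref{KT}) by its exact asymptotic form.

The paper is organized as follows. The two theorems are stated in Section \ref{sec:main}. Section \ref{sec:tools} collects the general facts that we need, and the theorems are proved in Sections \ref{sec:uniform} and \ref{sec:exact}.

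\subsection{The error of the tube method}

The tube method was brought into projection pursuit by Sun \cite{Sun}. It agrees with the expected Euler characteristic approximation (Takemura and Kuriki \cite{TK}). Taylor, Takemura and Adler \cite{TTA} represented the error by a Kac--Rice integral and bounded its exponential rate for a fixed field. Their representation is our starting point. For stationary Gaussian processes on an interval, the leading term of the error is due to Piterbarg and to Aza\"\i s, Bardet and Wschebor; see \cite{ABW}.

In high dimensions, $Z_1$ and $Z_2$ taken separately are pure spherical spin glasses. Auffinger, Ben Arous and \v Cern\'y \cite{ABC} and Subag \cite{Subag} studied the first two moments of the number of their critical points. Subag and Zeitouni \cite{SZ} proved a Gumbel law for their maxima. Aza\"\i s, Dalmao and De Castro \cite{ADD1,ADD2} recently gave non-asymptotic tail bounds for a single homogeneous field of this kind. Huang and Sellke \cite{HS} found the upper large deviation rate of the maximum for a class of mixed models, by bounding the field on bands around a conditioned critical point. We use this idea too. Our bounds on the bands come from a comparison of exponential moments, which is a form of an inequality of Mourtada \cite{Mourtada}. Comparisons of this type were applied to spherical spin glasses by Stojnic \cite{Stojnic}.

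To our knowledge, no error bound uniform in $q$ was available for the field (\ref{I}), nor was the true order of the remainder in (\ref{KT}) known.

\section{Main results}\label{sec:main}

Let $\bar G_\nu$ be the upper probability function of the chi-square distribution with $\nu$ degrees of freedom, and let $\Omega_q=2\pi^{q/2}/\Gamma(q/2)$. The formula of \cite{KT} is
\begin{gather*}
 T(c)=\sum_{e=0,\ e\ {\rm even}}^q\kappa_e
 \frac{\Gamma((q+1-e)/2)}{2^{1+e/2}\pi^{(q+1)/2}}\bar G_{q+1-e}(c^2),\\
 \kappa_e=\Omega_q\frac{(-3)^{e/2}(q-1)!}{(q-e)!}\sum_{j=0}^{e/2}
 \frac{(q-e-2j)(-2)^j}{(e/2-j)!\,j!}
 \int_{-\pi/2}^{\pi/2}(3+\sin^2\theta)^{(q-1-e)/2-j}d\theta .
\end{gather*}

\begin{thm}\label{thm:uniform}
There is an absolute constant $C$ such that, for every $q\ge2$,
\begin{align}
 |P(c)-T(c)|&\le C\,P(c)^{3/2}
 &&\text{whenever } P(c)\le\tfrac12,\label{main}\\
 \bigl|P(c)-(1-e^{-T(c)})\bigr|&\le C\,q^{-1/5}P(c)^{3/2}
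 &&\text{whenever } c\ge\tfrac74\sqrt{q-1}.\label{poisson}
\end{align}
In neither inequality can the exponent $3/2$ be increased. Indeed, at $c=2\sqrt{q-1}$ we have $P(c)\asymp q^{-1/2}(3e^{-4/3})^q$ and, for all large $q$,
\begin{equation}\label{lower}
 T(c)-P(c)\ge q^{-C}P(c)^{3/2}.
\end{equation}
\end{thm}

\begin{thm}\label{thm:exact}
For each fixed $q\ge2$, as $c\to\infty$,
\[
 T(c)-P(c)\sim\frac{2^{15}}{189\sqrt\pi}\,\frac{(3/2)^{q-2}}{(q-2)!}\;
 c^{2q-9}e^{-25c^2/32}.
\]
\end{thm}

Thus the error is $P^{25/16+o(1)}$ in each fixed dimension, while the best exponent valid in all dimensions is $3/2$. The power $q^3+q^4-2$ in (\ref{KT}) is reduced to $2q-9$, and the tube formula is conservative for large $c$. Like (\ref{KT}), both theorems concern the limiting field (\ref{I}). We do not evaluate $C$, and we do not claim that the factor $q^{-1/5}$ is sharp.

\begin{rem}
Let $m=q-1$, and parametrize a level $u\ge\frac74\sqrt m$ by $z\ge2$, putting
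\begin{equation}\label{z}
 u=\frac{\sqrt m}2\Bigl(z+\frac3z\Bigr),\qquad
 \Sigma=\Sigma(z)=\log z-\frac{(z^2-1)(z^2+3)}{8z^2}.
\end{equation}
This $\Sigma$ is the complexity function of the pure 4-spin model in \cite{ABC}. We shall see that, as $m\to\infty$, uniformly in $z\ge2$,
\begin{equation}\label{Tsize}
 T(u)\sim\frac{2z^3}{(z^2-1)\sqrt{\pi m(z^2-3)}}\,e^{m\Sigma}.
\end{equation}
Since $\Sigma(2)>0$, (\ref{poisson}) gives $P(\frac74\sqrt m)\to1$. So (\ref{poisson}) asymptotically covers the whole distribution, and not only its tail. The zero of $\Sigma$ is $z\doteq2.262$, and the critical value at any fixed significance level is therefore $c^2\sim(3.218\ldots)\,q$.
\end{rem}

As an example of Theorem \ref{thm:exact}, take $q=2$. Then $T(c)\doteq2.342\,c\,e^{-c^2/2}$, and the leading term of $T(c)-P(c)$ is about $97.8\,c^{-5}e^{-25c^2/32}$. The bound (\ref{KT}) has $c^{22}$ in place of $c^{-5}$.

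\section{Summary of the Gaussian tools}\label{sec:tools}

\subsection{Critical points and the tube formula}

The index manifold of \cite{KT} is the $q$ dimensional closed submanifold $M$ of $\S^{p-1}$ consisting of the points
\[
 x(h,\theta)=(\cos\theta\,h^{\otimes3},\ \sin\theta\,h^{\otimes4})=x(-h,\pi-\theta).
\]
Note that $M=-M$. Let $Z(x)=\langle x,\xi\rangle$ and $Y=\max_MZ$. Then $Y^2=\max I$ and $P(c)=\Pr(Y\ge c)$. Let $M_c=\{x\in M\mid Z(x)\ge c\}$. Almost surely $Z$ is a Morse function with a unique maximizer.

For $x\in M$, let $\Pi_x$ be the orthogonal projection onto $\mathrm{span}\{x\}\oplus T_xM$, and put
\[
 \xi^\perp=\xi-\Pi_x\xi,\qquad Z^u(y)=\langle y,ux+\xi^\perp\rangle,\qquad
 X(y)=\frac{\langle y,\xi^\perp\rangle}{1-\langle x,y\rangle},\qquad
 S=\sup_{y\ne x}X(y).
\]
The field $Z^u$ is $Z$ conditioned to have a critical point of height $u$ at $x$. This point is a global maximum if and only if $S\le u$. Let $W$ be the Hessian of $Z^0$ at $x$, with eigenvalues $\lambda_1(W)\ge\lambda_2(W)\ge\cdots$, and let $\Delta=\det(u-W)$. The Hessian of $Z^u$ is $W-u$. As $y\to x$ in a unit direction $e$, $X(y)$ tends to $\langle e,We\rangle$. In particular $\lambda_1(W)\le S$.

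The following is standard (\cite{AT}, \cite{TK}, \cite{TTA}). Here $\phi$ is the standard normal density and $\chi$ is the Euler characteristic.

\begin{prop}\label{prop:KR}
For a measurable $f\ge0$,
\[
 \E\sum_{x:\,\nabla Z(x)=0}f(x,Z)
 =(2\pi)^{-q/2}\int_\R\int_M\phi(u)\,\E\bigl[|\Delta|f(x,Z^u)\bigr]\,dx\,du .
\]
Moreover, for $c>0$,
\begin{align*}
 T(c)=\E\chi(M_c)&=(2\pi)^{-q/2}\int_c^\infty\!\!\int_M\phi(u)\,\E\Delta\,dx\,du,\\
 P(c)&=(2\pi)^{-q/2}\int_c^\infty\!\!\int_M\phi(u)\,\E[\Delta;\,S\le u]\,dx\,du .
\end{align*}
\end{prop}

\subsection{Exponential moments}

The next proposition is the comparison inequality of \cite{Mourtada} with a drift added. We include the short proof.

\begin{prop}\label{prop:comp}
Let $(X_i)$ and $(X_i')$ be bounded families of linear forms in finitely many independent standard normal variables. If $\E(X_i-X_j)^2\le\E(X_i'-X_j')^2$ for all $i,j$, then
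\[
 \E\sup_ie^{X_i}\le\E\sup_i\exp\bigl\{X_i'+\tfrac12(\Var X_i-\Var X_i')\bigr\}.
\]
\end{prop}
\begin{proof}
We may assume that the families are finite and independent of each other. For $\beta\ge1$, the function $f(x)=(\sum e^{\beta x_i})^{1/\beta}$ satisfies $\sum_j\partial_{ij}f=\partial_if$, and $\partial_{ij}f\le0$ for $i\ne j$. Put $\delta_{ij}=\E X_i'X_j'-\E X_iX_j$ and $U_i=\sqrt{1-s}\,X_i+\sqrt s\,X_i'-s\delta_{ii}/2$. Gaussian integration by parts gives
\[
 \frac d{ds}\E f(U)=-\frac14\sum_{i\ne j}(\delta_{ii}+\delta_{jj}-2\delta_{ij})\,\E\partial_{ij}f(U)\ge0 .
\]
Compare $s=0$ with $s=1$, and let $\beta\to\infty$.
\end{proof}

\begin{prop}\label{prop:dec}
Let $f,g$ be Lipschitz functions on $\R^p$ with $\langle\nabla f(x),\nabla g(x')\rangle\le L$ for almost all $x,x'$. Then $\E e^{f(\xi)+g(\xi)}\le e^L\,\E e^{f(\xi)}\,\E e^{g(\xi)}$.
\end{prop}
\begin{proof}
Let $\xi'$ be an independent copy of $\xi$, $\xi_s=s\xi+\sqrt{1-s^2}\,\xi'$, and $F(s)=\E e^{f(\xi)+g(\xi_s)}$. Integration by parts gives
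$F'(s)=\E[\langle\nabla f(\xi),\nabla g(\xi_s)\rangle e^{f(\xi)+g(\xi_s)}]\le LF(s)$.
\end{proof}

\section{Proof of Theorem \ref{thm:uniform}}\label{sec:uniform}

The letters $C$ and $c_0$ denote positive absolute constants, which may change from line to line. For any finite set of dimensions, (\ref{main}) and (\ref{poisson}) follow from (\ref{KT}). Indeed $25/16>3/2$, $T(c)\asymp c^{q-1}e^{-c^2/2}$ for large $c$, and $P$ is positive and continuous. In the estimates below we therefore take $m=q-1$ large. We assume $u\ge\frac74\sqrt m$ and use the notation (\ref{z}).

\subsection{The conditional field}\label{subsec:field}

Fix $x=x(h,\theta)$, and put
\[
 a=\cos\theta,\qquad b=\sin\theta,\qquad v=3a^2+4b^2=4-a^2 .
\]
The metric of $M$ is $d\theta^2+v\|dh\|^2$, and its volume element is $v^{m/2}dh\,d\theta$, $|\theta|<\pi/2$. Any $y\in M$ can be written as $x(\tilde h,\tilde\theta)$ with $\tilde h=rh+\sqrt{1-r^2}\,w$, where $0\le r\le1$ and $w$ is a unit vector in $h^\perp$. Put $\tilde a=\cos\tilde\theta$, $\tilde b=\sin\tilde\theta$, and
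\[
 \rho=r^2,\qquad j=\frac{2\rho}{1+\rho},\qquad N=a\tilde br-b\tilde a,\qquad
 R=\langle x,y\rangle=r^3(a\tilde a+b\tilde br).
\]
Then $R^2=\rho^3(\tilde a^2+\rho\tilde b^2-N^2)$. Expanding the tensor powers, we get
\[
 Z_1(\tilde h)=\sum_{k=0}^3\binom3k^{1/2}r^{3-k}(1-\rho)^{k/2}A_k(w),\qquad
 Z_2(\tilde h)=\sum_{k=0}^4\binom4k^{1/2}r^{4-k}(1-\rho)^{k/2}B_k(w),
\]
where the $A_k,B_k$ are independent Gaussian forms with covariance $\langle w,w'\rangle^k$. The vector $\Pi_x\xi$ corresponds to $A_0$, $B_0$ and $\sqrt3aA_1+2bB_1$. The remaining linear form is $g=(\sqrt3aB_1-2bA_1)/\sqrt v$, and its coefficient in $Z^0(y)$ is $\rho N\sqrt{12(1-\rho)/v}$. Hence
\[
 X(y)=(\gamma_1g+\gamma_2A_2+\gamma_3A_3+\gamma_4B_2+\gamma_5B_3+\gamma_6B_4)(w),
\]
where $\gamma=\gamma(y)\in\R^6$ satisfies
\begin{gather}
 (\gamma_1^2,\dots,\gamma_6^2)=\Bigl(\frac{6j}vp_3,\ \frac{3j}2p_1,\ (1-j)p_1,\
 \frac{3j^2}2p_2,\ 2j(1-j)p_2,\ (1-j)^2p_2\Bigr),\label{gamma}\\
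 (p_1,p_2,p_3)=\frac{1-\rho^2}{(1-R)^2}\Bigl((1-\rho)\tilde a^2,\ (1-\rho^2)\tilde b^2,\ \rho N^2\Bigr).\notag
\end{gather}
We shall use the elementary inequality
\begin{equation}\label{elem}
 (1-R)^2\ge(1-\mu)(1-R^2/\mu),\qquad \mu>0 .
\end{equation}
With $\mu=\rho^2$, it says that $p_0=1-p_1-p_2-p_3\ge0$. (The case $\rho=0$ follows by continuity.) So $p_0,\dots,p_3$ are convex weights.

Let $(k_1,\dots,k_6)=(1,2,3,2,3,4)$ be the degrees of the six forms. Put $V=\sum\gamma_i^2=\Var X(y)$ and $D=\sum k_i\gamma_i^2$. By (\ref{gamma}),
\begin{equation}\label{VD}
 (V,D)=p_1\Bigl(1+\frac j2,\ 3\Bigr)+p_2\Bigl(1+\frac{j^2}2,\ 3+(1-j)^2\Bigr)
 +p_3\Bigl(\frac{6j}v,\ \frac{6j}v\Bigr).
\end{equation}
We claim that
\begin{equation}\label{V}
 V\le\frac6v\le\frac32+\frac{a^2}2,\qquad V<\frac{16}9 .
\end{equation}
The first part is immediate from (\ref{VD}). The second is a strict form of the critical radius bound of \cite{KT}. To prove it, note that
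\[
 (1-R)^2V=(1-\rho)^2(1+2\rho+3\rho^2\tilde b^2)+\frac{12}v\rho^2(1-\rho)N^2 .
\]
If $\rho=1$, then $V=0$. Otherwise (\ref{elem}) with $\mu=4\rho/(9-5\rho)$ gives
\[
 (1-R)^2\Bigl(\frac{16}9-V\Bigr)\ge\frac{(1-\rho)^3(7+10\rho)}{9-5\rho}>0 .
\]

Near $x$ we use the chart
\[
 y(\zeta)=x\Bigl(\frac{h+\zeta'/\sqrt v}{\|h+\zeta'/\sqrt v\|},\ \theta+\zeta_0\Bigr),
 \qquad\zeta=(\zeta_0,\zeta')\in\R\times h^\perp,\quad\|\zeta\|\le\tfrac12 .
\]
It is orthonormal at $0$, satisfies $\|y(\zeta)-x\|\asymp\|\zeta\|$, and covers the points of $M$ within distance $c_0$ of $x$. Expanding $Z^0$ to the second order gives
\begin{equation}\label{W}
 W=\begin{pmatrix}0&\tau g^\top\\ \tau g&\sigma G\end{pmatrix},\qquad
 \tau^2=\frac{12}{v^2}\le\sigma^2=\frac{12(v-2)}{v^2}\le\frac32 ,
\end{equation}
where $\sigma G=2(\sqrt3aA_2+\sqrt6bB_2)/v$. Thus $G$ is an $m\times m$ GOE matrix, with variances $1$ on the diagonal and $1/2$ off it, independent of $g\sim N_m(0,I_m)$.

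Along any line in the chart, $\tilde h$ stays on a great circle, where $Z_1$ and $Z_2$ are trigonometric polynomials of degree at most $4$. By polarization, for any vector $\xi$ the derivatives of $\langle y(\zeta),\xi\rangle$ of orders up to $4$ have operator norms at most $C\max_M\langle\cdot,\xi\rangle$. In particular $\|\Pi_x\xi\|\le CY$. Since $\max Z^u\le u+2S$,
\begin{equation}\label{taylor}
 S\le2u\quad\Longrightarrow\quad\|\nabla^3Z^u\|,\ \|\nabla^4Z^u\|\le Cu
 \quad\text{in the chart.}
\end{equation}

For $U\subset M\setminus\{x\}$, write $X_U=\sup_UX$.

\begin{lem}\label{lem:mgf}
Let $\nu,\epsilon,t>0$ and $\gamma_0\in\R^6$. If $V+D/\nu+\epsilon\|\gamma-\gamma_0\|^2\le K$ on $U$, then
\[
 \E e^{tX_U}\le(1+1/\epsilon)^3(1+\nu)^{m/2}e^{Kt^2/2}.
\]
\end{lem}
\begin{proof}
Since $0\le1-s^k\le k(1-s)$ on $[-1,1]$,
\[
 \E(X(y)-X(y'))^2=\|\gamma-\gamma'\|^2+2\sum\gamma_i\gamma_i'(1-\langle w,w'\rangle^{k_i})
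 \le\|\gamma-\gamma'\|^2+\sqrt{DD'}\,\|w-w'\|^2 .
\]
So Proposition \ref{prop:comp} applies to $tX$ and $tX'$, where $X'=\sqrt D\langle g',w\rangle+\langle g'',\gamma-\gamma_0\rangle$ with independent standard normal $g'\in\R^m$, $g''\in\R^6$. Completing the squares,
\[
 tX'+\frac{t^2}2\bigl(V-D-\|\gamma-\gamma_0\|^2\bigr)
 \le\frac{\nu\|g'\|^2}{2(1+\nu)}+\frac{\|g''\|^2}{2(1+\epsilon)}+\frac{Kt^2}2 .
\]
Exponentiate and take expectations.
\end{proof}

On a small punctured neighborhood $U$ of $x$ we have $V\le2$, $D\le3.01$, and $\lambda_1(W)\le X_U$. Take $\epsilon=1$, $\gamma_0=0$, $\nu=10^{-3}$, $K=3.014/\nu$. Since $1.74^2>3.014$, Markov's inequality gives
\begin{equation}\label{edge}
 \Pr\bigl(\lambda_1(W)>1.74\sqrt m\bigr)\le Ce^{-c_0m}.
\end{equation}

\subsection{The determinant, and proof of (\ref{Tsize})}

Put
\[
 d=\E\Delta,\qquad\Psi=\sum_i\log\max\{|u-\lambda_i(W)|,\ u/200\},
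\]
so that $|\Delta|\le e^\Psi$. Let $\Q$ be the probability measure with density $e^\Psi/\E e^\Psi$.

\begin{lem}\label{lem:det}
Uniformly in $x$ and $u$, $d\sim\E e^\Psi$ and $\E e^{4\Psi}\le Cd^4$. Hence, for every event $\mathcal A$,
\[
 d^{-1}\E[|\Delta|;\mathcal A]\le C\,\Q(\mathcal A),\qquad
 \Q(\mathcal A)\le C\,\Pr(\mathcal A)^{3/4}\le C\,\Pr(\mathcal A)^{1/2}.
\]
Moreover, $\E_\Q e^{tX_U}\le C\,\E e^{tX_U}$ for $0<t\le u$.
\end{lem}
\begin{proof}
By Lidskii's inequality, $\Psi$ is a $(200/u)$-Lipschitz function of $W$ in the trace norm. It is therefore a $C$-Lipschitz function of $\xi$. Gaussian concentration gives $\E e^{4\Psi}\le C(\E e^\Psi)^4$. Outside the event in (\ref{edge}) we have $\Delta=e^\Psi$, so $d\sim\E e^\Psi$.

The gradient of $X_U$ lies almost everywhere in the closure of the set of coefficient vectors of the forms $X(y)$. Translating $\xi$ by such a vector changes $g$ and $G$ by bounded multiples of $w$ and $ww^\top$. This changes $W$ by a matrix of bounded trace norm. Thus $|\langle\nabla\Psi(\xi),\nabla X_U(\xi')\rangle|\le C/u$, and Proposition \ref{prop:dec} applies.
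\end{proof}

We now evaluate $\Lambda(u)=-T'(u)$. By (\ref{W}), $d=uH_m-m\tau^2H_{m-1}$, where $H_k$ is the mean of $\det(u-\sigma G)$ for a $k\times k$ GOE matrix. These are Hermite polynomials, with $\sum H_kt^k/k!=\exp(ut-\sigma^2t^2/4)$.

Put $\ell=u/\sqrt m$. Let $s$ be the smaller root of $\ell=1/s+\sigma^2s/2$, and let $\varkappa=\sigma^2s^2/2$. At $v=4$ we have $s=2/z$ and $\varkappa=3/z^2$. In general $\varkappa\le3/z^2\le3/4$. In Cauchy's formula on the circle $t=s\sqrt m\,e^{i\alpha}$, the exponent is $m\{(1+\varkappa)e^{i\alpha}-\varkappa e^{2i\alpha}/2\}$. It has a nondegenerate saddle point at $\alpha=0$, which is the unique maximum of its real part. Therefore, uniformly,
\begin{equation}\label{d}
 H_m\sim\Bigl(\frac{\sqrt m}s\Bigr)^m\frac{e^{m\varkappa/2}}{\sqrt{1-\varkappa}},\qquad
 H_{m-1}\sim\frac s{\sqrt m}H_m,\qquad d\sim\sqrt m\,(\ell-\tau^2s)H_m .
\end{equation}
Here we used $\ell-\tau^2s\ge(1-\varkappa)/s\ge\ell/7$. Since $(2\pi)^{-q/2}\Omega_qm^{m/2}\sim e^{m/2}/\sqrt\pi$,
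\[
 \Lambda(u)\sim\frac{\sqrt m}{\sqrt2\,\pi}\int_{-\pi/2}^{\pi/2}
 \frac{\ell-\tau^2s}{\sqrt{1-\varkappa}}\,e^{m\Sigma_v}d\theta,\qquad
 \Sigma_v=\frac{1+\log v-\ell^2+\varkappa}2-\log s .
\]
Direct calculation gives $\Sigma_4=\Sigma$ and
\[
 \frac{\partial\Sigma_v}{\partial v}=\frac1{2v}\Bigl(1-\varkappa\,\frac{4-v}{v-2}\Bigr)\ge\frac{1-3z^{-2}}8 .
\]
Laplace's method at $\theta=\pm\pi/2$ yields
\begin{equation}\label{Lambda}
 \Lambda(u)\sim\frac{z^2}{\sqrt{\pi(z^2-3)}}\,e^{m\Sigma}.
\end{equation}
As $d\Sigma/d\ell=-(z^2-1)/(2z)$, integration proves (\ref{Tsize}).

Let $\mu_u$ be the probability distribution of $\theta$ with density proportional to $v^{m/2}\E\Delta$. The same calculation shows that
\begin{equation}\label{mu}
 \mu_u(d\theta)\le C\sqrt m\,\exp\{-m(1-3z^{-2})a^2/8\}\,d\theta .
\end{equation}

\subsection{The exponent}

We want to show that the conditioned critical point is exceeded with probability at most about $e^{m\Sigma/2}$. Put
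\[
 \cE=(z^2-1)V+(z+1)D-2(z^2+3),\qquad K_0=\frac{2(z^2+3)}{z^2-1},\qquad
 t_0=\frac u{K_0}=\sqrt m\,\frac{z^2-1}{4z}.
\]
For $\nu=z-1$ we have
\begin{equation}\label{half}
 V+\frac D\nu=K_0+\frac{\cE}{z^2-1},\qquad
 (1+\nu)^{m/2}e^{K_0t_0^2/2-t_0u}=e^{m\Sigma/2}.
\end{equation}
Lemmas \ref{lem:mgf} and \ref{lem:det}, with $t=t_0$, $\epsilon=u^{-2}$ and $\gamma_0=0$, therefore give for every $u'$
\begin{equation}\label{chernoff}
 \Q(X_U\ge u')\le Cu^6\exp\Bigl\{\frac{m\Sigma}2+m\,\frac{1-z^{-2}}{32}\sup_U\cE-t_0(u'-u)\Bigr\}.
\end{equation}

\begin{lem}\label{lem:alg}
(i) If $z\ge3$, or if $2\le z\le3$ and $r\ge1/3$, then
\[
 \frac{1-z^{-2}}{32}\,\cE-\frac{1-3z^{-2}}8\,a^2\le-c_0\{(z-3)^2+a^2\}.
\]

(ii) Let $|z-3|$ and $|a|$ be smaller than a suitable absolute constant. Then $\cE\le C|z-3|$ everywhere. For $r\ge1/3$, with $\omega=(1-j)+p_0+p_3$ and $\gamma_*=(0,0,0,\sqrt{3/2},0,0)$,
\[
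 \cE\le-c_0\omega,\qquad\|y-x\|^2\le C\omega,\qquad
 \min_\pm\|\gamma\pm\gamma_*\|^2\le C(\omega+a^2).
\]

(iii) If $2\le z\le3.1$ and $r\le1/3$, then $V+D/(z^2-1)\le K_0/2-c_0r^2$.
\end{lem}
\begin{proof}
Note that $r=1/3$ corresponds to $j=1/5$. By (\ref{VD}), $\cE=\sum_{i=0}^3p_i\cE_i$, where
\begin{gather*}
 \cE_0=-2(z^2+3),\qquad\cE_1=-\tfrac12(z-3)^2-\tfrac12(z^2-1)(1-j),\\
 \cE_3=\frac{6j}v(z^2+z)-2(z^2+3)\le2(z-3).
\end{gather*}
The term $\cE_2$ is convex in $j$. It equals $-(7z-13)^2/50$ at $j=1/5$, and $-(z-3)^2/2$ at $j=1$.

(i) For $z\le3$ and $j\ge1/5$ these formulas give $\cE\le-c_0(z-3)^2$, which suffices. At $z=3$ we have $\cE_2=-8j(1-j)$, so all the $\cE_i$ are nonpositive for all $j$. This means that
\begin{equation}\label{six}
 2V+D\le6\qquad\text{for all }x\ne y .
\end{equation}
Now let $\delta=z-3\ge0$. By (\ref{V}), $V\le\frac32+\epsilon$ with $\epsilon=\min\{5/18,a^2/2\}$. Hence
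\begin{align*}
 \cE&\le(z+1)(6+\delta V)-2(z^2+3)\le-\tfrac12\delta^2+\epsilon\delta(\delta+4)\\
 &\le-\tfrac29\delta^2+4\epsilon\delta\le-\tfrac1{45}\delta^2+20\epsilon^2
 \le-\tfrac1{45}\delta^2+\tfrac{25}9a^2 .
\end{align*}
Since $25/9<3$ and $4(1-3z^{-2})\ge3(1-z^{-2})$, (i) follows.

(ii) The first claim follows from (\ref{six}). For $j\ge1/5$ we have $\cE_1,\cE_2\le-c_0(1-j)$. Also $\cE_0,\cE_3\le-c_0$, because $v$ is near $4$. Thus $\cE\le-c_0\omega$.

If $\omega<1/2$, then $p_1+p_2>1/2$, so $1-R\le\sqrt2(1-\rho^2)\le C(1-j)$. This gives $\|y-x\|^2=2(1-R)\le C\omega$, which is trivial when $\omega\ge1/2$.

Finally, $b^2\tilde a^2\le2N^2+2a^2\tilde b^2$ gives $b^2p_1\le2p_3/\rho+2a^2p_2$. So $1-p_2\le C(\omega+a^2)$, and the last claim follows from (\ref{gamma}).

(iii) The quantity $(z^2-1)V+D-(z^2+3)$ is a convex combination of
\[
 -(z^2+3),\qquad\tfrac12(z^2-1)j-1,\qquad j\{\tfrac12(z^2+1)j-2\},\qquad\frac{6j}vz^2-(z^2+3).
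\]
Each of these is at most $-j/2\le-r^2/2$.
\end{proof}

Combining (\ref{mu}), (\ref{chernoff}) and (i), we obtain
\begin{equation}\label{global}
 \Q(X_U\ge u)\,\mu_u(d\theta)\le Cu^7\exp\bigl\{\tfrac12m\Sigma-c_0m((z-3)^2+a^2)\bigr\}\,d\theta
\end{equation}
for $U=\{r\ge1/3\}$, and also for $U=M\setminus\{x\}$ when $z\ge3$.

\subsection{Proof of (\ref{main}) and (\ref{poisson})}

Define $u_0>\frac74\sqrt m$ by $T(u_0)=\log m$. By (\ref{Tsize}), $u_0/\sqrt m$ has a limit greater than $7/4$. Put
\[
 \eta=m^{-1/2}\log m,\qquad\epsilon_m=m^{-1/4}(\log m)^{3/2}.
\]
We shall prove that, uniformly in $u\ge u_0$,
\begin{equation}\label{key}
 \int d^{-1}\E[\Delta;\,S>u]\,\mu_u(d\theta)=P(u)+O\bigl(\epsilon_mT(u)^{1/2}\bigr).
\end{equation}
Call a term negligible if it is $O(m^{-1}T(u)^{1/2})$. Note that $e^{m\Sigma/2}\asymp m^{1/4}T(u)^{1/2}$, and that $e^{-c_0m\eta^2}$ decays faster than any power of $m$. By Proposition \ref{prop:KR} and Lemma \ref{lem:det},
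\begin{equation}\label{density}
 -P'\le C\Lambda,\qquad P\le CT\qquad\text{on }[\tfrac74\sqrt m,\infty).
\end{equation}
For $z\ge3.1$, both the integral in (\ref{key}) and $P(u)$ are negligible, by (\ref{global}) and (\ref{density}). Assume $z\le3.1$. The event $\{S>u\}$ is the union of the events $\mathcal A_1,\mathcal A_2,\mathcal A_3$ that $X$ exceeds $u$ somewhere in
\[
 U_1=\{r\ge1/3\},\qquad U_2=\{\eta\le r\le1/3\},\qquad U_3=\{r\le\eta\},
\]
respectively.

\medskip
(i)\ \ The region $U_1$. By (\ref{global}), its contribution is negligible unless $|z-3|\le\eta$ and $|a|\le\eta$. Assume these inequalities. Split $U_1$ according to which of $\pm\gamma_*$ is nearer to $\gamma$. Apply Lemma \ref{lem:mgf} to each part, with $\gamma_0=\pm\gamma_*$, $\nu=z-1$, $t=t_0$ and a small absolute $\epsilon$. By Lemma \ref{lem:alg}(ii) we may take $K=K_0+C\epsilon a^2$. Then (\ref{half}) and Lemma \ref{lem:det} give
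\begin{equation}\label{sharp}
 \Q(\mathcal A_1)\le C\exp\{m\Sigma/2+ma^2/64\}.
\end{equation}
By (\ref{chernoff}) and Lemma \ref{lem:alg}(ii), each of the events
\[
 S>2u,\qquad X_{U_1}>(1+\eta)u,\qquad X_{U_1\cap\{\|y-x\|\ge\eta\}}>u
\]
has negligible $\Q$-probability. Suppose that $\mathcal A_1$ occurs and none of these does. Then $\lambda_1(W)\le(1+\eta)u$. Also $Z^u>u$ at some point with $\|\zeta\|\le C\eta$, so (\ref{taylor}) gives $\lambda_1(W)\ge(1-C\eta)u$. Consequently $|\Delta|\le C\eta e^\Psi$. With (\ref{sharp}) and (\ref{mu}), this yields
\[
 \int d^{-1}\E[|\Delta|;\mathcal A_1]\,\mu_u(d\theta)\le C\eta e^{m\Sigma/2}\le C\epsilon_mT(u)^{1/2}.
\]

\medskip
(ii)\ \ The region $U_2$. Use Lemma \ref{lem:mgf} with $\nu=z^2-1$, $t=2t_0$, $\epsilon=u^{-2}$ and $\gamma_0=0$. By Lemma \ref{lem:alg}(iii), $\Pr(\mathcal A_2)\le Cu^6\exp(m\Sigma-c_0m\eta^2)$. So $\Q(\mathcal A_2)\le C\Pr(\mathcal A_2)^{1/2}$ is negligible.

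\medskip
(iii)\ \ The region $U_3$. Here $|R|\le\eta^3$, so $\mathcal A_3$ implies $\max_MZ^0>u(1-\eta^3)$. The function $\max_M\langle\cdot,\xi\rangle$ is a seminorm of $\xi$. By Anderson's inequality \cite{Anderson}, translating a centered Gaussian vector cannot increase the probability of a symmetric convex set. Applying this to $\xi=\xi^\perp+\Pi_x\xi$, and using (\ref{density}) and (\ref{Lambda}), we get
\begin{equation}\label{anderson}
 \Pr(\mathcal A_3)\le P(u(1-\eta^3))\le P(u)+Cm\eta^3T(u).
\end{equation}
In particular $\Q(\mathcal A_3)$ and $P(u)$ are $O(T(u)^{1/2})$. By (\ref{mu}), it remains to consider $|a|\le\eta$. Then for $y\in U_3$,
\[
 \|\Pi_xy\|^2=\tilde a^2r^6+\tilde b^2r^8+\frac{1-r^2}v(3a\tilde ar^2+4b\tilde br^3)^2\le C\eta^6 .
\]
As $\|\Pi_x\xi\|\le CY$, we have $Z^u\ge Z-C\eta^3(Y+u)$ on $U_3$. Thus $\mathcal A_3$ occurs if $Y\ge u(1+C\eta^3)$, with $C$ large enough, and the maximizer of $Z$ lies in $U_3$. By rotation invariance, the maximizing axis is uniformly distributed and independent of $Y$. The maximizer therefore lies outside $U_3$ with conditional probability at most $2e^{-m\eta^2/2}$. Hence $\Pr(\{Y\ge u\}\setminus\mathcal A_3)\le Cm\eta^3T(u)$. By (\ref{anderson}), the same bound holds for the symmetric difference of the two events. Since $m\eta^3=\epsilon_m^2$, Lemma \ref{lem:det} gives
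\[
 d^{-1}\E[\Delta;\mathcal A_3]=d^{-1}\E[\Delta;\,Y\ge u]+O\bigl(\epsilon_mT(u)^{1/2}\bigr).
\]

To remove the determinant we use an orthogonal expansion, in the manner of Efron and Stein \cite{ES}. Let $\Delta_i$ be the determinant at $x(e_i,\theta)$, where $e_1,\dots,e_q$ is the standard basis. It depends only on those entries of the tensors $\xi_1,\xi_2$ which have $i$ among their indices. An entry has at most four indices. So each nonconstant product of Hermite polynomials in the entries occurs in the expansions of at most four of the $\Delta_i$. Therefore
\[
 \Var\sum_i\Delta_i\le4\sum_i\Var\Delta_i\le Cqd^2 .
\]
By rotation invariance, $\Delta$ and all the $\Delta_i$ have the same covariance with $1\{Y\ge u\}$. The Cauchy--Schwarz inequality now gives
\[
 d^{-1}\E[\Delta;\,Y\ge u]=P(u)+O\bigl(q^{-1/2}P(u)^{1/2}\bigr).
\]
This proves (\ref{key}).

\medskip
By Proposition \ref{prop:KR}, (\ref{key}) says that $-P'=\Lambda\{1-P+O(\epsilon_mT^{1/2})\}$ almost everywhere on $[u_0,\infty)$. Equivalently,
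\[
 \{(1-P)e^T\}'=O\bigl(\epsilon_m\Lambda e^TT^{1/2}\bigr).
\]
Integrating from $c\ge u_0$ to infinity, we get
\[
 |1-P(c)-e^{-T(c)}|\le C\epsilon_m\int_0^{T(c)}e^{t-T(c)}t^{1/2}dt\le C\epsilon_mT(c)^{3/2}.
\]
On $[\frac74\sqrt m,u_0]$, both $1-P$ and $e^{-T}$ are at most their values at $u_0$. Thus, for all $c\ge\frac74\sqrt m$,
\[
 |P-(1-e^{-T})|\le Cm^{-1/4}(\log m)^3\min\{1,T\}^{3/2}.
\]
For large $m$ this implies $\min\{1,T\}\le CP$, and (\ref{poisson}) follows.

If $P(c)\le1/2$, then $c\ge\frac74\sqrt m$, because $P(\frac74\sqrt m)\to1$. Then (\ref{poisson}) gives $1-e^{-T}\le\frac32P\le\frac34$, so $T\le CP$. Since $0\le T-(1-e^{-T})\le T^2/2$, we obtain (\ref{main}).

\subsection{Proof of (\ref{lower})}

Let $c=2\sqrt m$, which corresponds to $z=3$, and let $\Sigma_*=\Sigma(3)=\log3-\frac43<0$. By (\ref{poisson}) and (\ref{Tsize}), $P(c)\asymp m^{-1/2}e^{m\Sigma_*}$. This is exponentially small, so (\ref{lower}) implies the optimality of $3/2$ in both (\ref{main}) and (\ref{poisson}).

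Let $N_1$ be the number of components of $M_c$ which do not contain the maximizer of $Z$. Let $N_2$ be the number of critical points, other than local maxima, in the noncontractible components. Every component contains a local maximum, so Morse theory gives
\begin{equation}\label{N12}
 T(c)-P(c)=\E\bigl[\chi(M_c)-1\{M_c\ne\emptyset\}\bigr]\ge\E N_1-\E N_2 .
\end{equation}

\medskip
(i)\ \ We show that $\E N_2\le C\exp(\frac32m\Sigma_*-c_0m)$. By Proposition \ref{prop:KR},
\[
 \E N_2\le C\int_c^\infty\Lambda(u)\int\Q(\mathcal B)\,\mu_u(d\theta)\,du,
\]
where $\mathcal B$ is the event that $S\ge u$ and the component of $x$ in $\{Z^u\ge c\}$ is not contractible. Choose small absolute constants $\delta_1,\delta_2,\delta_3$, in this order. By (\ref{global}), we need only consider $3\le z\le3+\delta_3$ and $|a|\le\delta_3$. We claim that each of the events
\begin{equation}\label{bad}
 S>2u,\qquad\lambda_2(W)>(2-\delta_1)\sqrt m,\qquad\max_{\|\zeta\|=\delta_2}Z^u\ge c
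\end{equation}
then has $\Q$-probability at most $C\exp(\frac12m\Sigma_*-c_0m)$.

For the first event this follows from (\ref{chernoff}) and Lemma \ref{lem:alg}(ii). The same applies to the third, since it forces $X\ge u-C\delta_3\delta_2^{-2}\sqrt m$ at a point where $\cE\le-c_0\delta_2^2$.

For the second, (\ref{W}) shows that $W$ has the law of $\sigma JG^0J$. Here $J=\mathrm{diag}(\sqrt{2/(v-2)},1,\dots,1)$, and $G^0$ is a $q\times q$ GOE matrix $G_q$ with its first diagonal entry replaced by zero. That entry is nonnegative with probability $1/2$, independently of the others. By the minimax principle, for $u'>0$,
\[
 \Pr(\lambda_2(W)>u')\le2\,\Pr\bigl(\lambda_2(G_q)>u'(v-2)/(2\sigma)\bigr).
\]
By Theorem A.9 of \cite{ABC}, for $t>\sqrt2$,
\[
 \lim_{q\to\infty}\frac1q\log\Pr\bigl(\lambda_2(G_q)\ge t\sqrt q\bigr)=-2\int_{\sqrt2}^t\sqrt{s^2-2}\,ds .
\]
At $t=\sqrt{8/3}$ this equals $\Sigma_*$. So for small $\delta_1,\delta_3$, the second event has probability at most $e^{0.9m\Sigma_*}$. The bound $\Q\le C\Pr^{3/4}$ proves the claim.

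Suppose that none of the events (\ref{bad}) occurs. Then the component of $x$ lies inside the ball $\|\zeta\|<\delta_2$. By (\ref{taylor}), $Z^u$ is strictly concave on each slice of this ball orthogonal to the first eigenvector of $W$. The component therefore has convex slices, and retracts linearly onto the arc formed by the maximizers on these slices. It is contractible, so $\mathcal B$ does not occur. This proves (i).

\medskip
(ii)\ \ We show that $\E N_1\ge m^{-C}\exp(\frac32m\Sigma_*)$. Let $c\le u\le c+m^{-9}$ and $|a|\le m^{-1/2}$. The latter set has $\mu_u$-measure at least $c_0$. Put $\epsilon=m^{-2}$. Let $\mathcal G$ be the event that $\sigma G$ has a unit eigenvector $w$ with eigenvalue in $[u-2\epsilon,u-\epsilon]$ such that
\[
 |\langle g,w\rangle|\le\epsilon,\qquad\lambda_1(W')\le1.74\sqrt m ,
\]
where $W'$ is the compression of $W$ to $(0,w)^\perp$. At most one eigenvalue can have these properties. On $\mathcal G$ we have $u-W\ge\epsilon/2$. Taking a Schur complement gives $\Delta\ge\frac\epsilon2\det(u-W')$.

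The joint density of the GOE eigenvalues shows that the mean of $\sum_if(\lambda_i(G),\{\lambda_l(G)\}_{l\ne i})$ is
\[
 \frac1{\sqrt2\,\Gamma(m/2)}\int e^{-t^2/2}\,
 \E\bigl[|\det(t-G')|\,f(t,\operatorname{spec}G')\bigr]dt ,
\]
where $G'$ is a GOE matrix of size $m-1$. In the eigenbasis of $G$, the vector $g$ is still independent and standard normal. So under this integral, $W'$ is the matrix (\ref{W}) with $m-1$ in place of $m$. On $\mathcal G$,
\[
 \det(\sigma t-\sigma G')\ge c_0\det(u-\sigma G')\ge c_0u^{-1}\det(u-W').
\]
By (\ref{edge}), Lemma \ref{lem:det} and (\ref{d}), applied in dimension $m-1$,
\[
 \E\bigl[\det(u-W')^2;\ \lambda_1(W')\le1.74\sqrt m\bigr]\ge m^{-C}d^2 .
\]
Also $d\ge m^{-C}(3\sqrt m/2)^me^{m/6}$ and $\sigma^2=\frac32+O(m^{-2})$. Therefore
\[
 d^{-1}\E[\Delta;\mathcal G]\ge m^{-C}\,\frac{e^{-4m/3}}{\Gamma(m/2)}
 \Bigl(\frac23\Bigr)^{m/2}\Bigl(\frac{3\sqrt m}2\Bigr)^me^{m/6}
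 \ge m^{-C}e^{m\Sigma_*/2}.
\]

Along the line $\zeta=(0,tw)$, the coefficient of $t^3$ in $Z^u$ is $v^{-3/2}(aA_3+2bB_3)(w)$ plus a multiple of $\langle g,w\rangle$. Given $W$, its absolute value is at least $1$ with probability at least $c_0$. We add this condition to $\mathcal G$. We also add $S\le2u$, whose failure has exponentially smaller weight by (i). The last lower bound remains valid.

On the resulting event, (\ref{taylor}) shows that at one of the two points $t=\pm1/m$,
\[
 Z^u-u\ge-m^{-4}+m^{-3}-Cm^{-7/2}>0 .
\]
So $x$ is not a global maximum. On the other hand, $Z^u\le u-\frac18m^{-2}\|\zeta\|^2$ for $\|\zeta\|\le m^{-3}$. In particular $Z^u<c$ on the boundary of this ball. Thus $x$ is the unique highest point of a component counted by $N_1$. Proposition \ref{prop:KR} and (\ref{Lambda}) now give (ii).

Together with (\ref{N12}), (i) and (ii) prove (\ref{lower}). \qed

\section{Proof of Theorem \ref{thm:exact}}\label{sec:exact}

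In this section $q\ge2$ is fixed, and constants may depend on it. The formulas (\ref{V}) and (\ref{W}) hold for every $q$.

\subsection{Localization}

Project $\xi$ onto the span of $M$, and identify it with the pair of forms $(Z_1,Z_2)$. Put $F(\xi)=\chi(M_1)-1\{M_1\ne\emptyset\}$. Then
\[
 T(c)-P(c)=\E F(\xi/c).
\]
The function $F$ is bounded, because the sets $M_1$ form a semialgebraic family.

Apart from a null set, $F(\xi)\ne0$ implies that some critical point $x$ of height $u\ge1$ is not a global maximum. Then $X(y)>u$ for some $y$, and by (\ref{V}),
\[
 \|\xi\|^2=u^2+\|\xi^\perp\|^2\ge u^2(1+1/V)\ge25/16 .
\]
Consider a sequence of such $\xi$ with $\|\xi\|^2\to25/16$. Then $u\to1$ and $V\to16/9$. The strict inequality in (\ref{V}) forces $\|y-x\|\to0$. Along a subsequence, $x$ converges and the linear form $X(y)$ tends to $\langle e,We\rangle$, for some $e=(\pm\sqrt{1-t},\sqrt t\,w)$. By (\ref{W}), the variance of this form is
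\[
 12v^{-2}\{4t-(6-v)t^2\},
\]
which equals $16/9$ only for $v=3$ and $t=2/3$. We may take $\theta=0$. Equality in the Cauchy--Schwarz inequality then gives $g=\pm\frac{\sqrt6}4w$ and $G=\frac{\sqrt3}4ww^\top$, the other components of $\xi^\perp$ being zero. So in suitable orthonormal coordinates $(h_0,\dots,h_m)$, the limit is
\[
 \xi_*:\qquad Z_1=h_0^3+\tfrac34h_0h_1^2,\qquad Z_2=\sqrt{3/2}\;h_0^3h_1 .
\]
The orbit of $\xi_*$ under $O(q)$ is an embedded copy of the manifold of orthonormal 2-frames $(h,w)$. This manifold has measure $\Omega_q\Omega_{q-1}$ with respect to $dh\,dw$. We have shown that the complement of any neighborhood of the orbit contributes $O(e^{-(25/32+\epsilon)c^2})$ to $\E F(\xi/c)$, for some $\epsilon>0$.

\subsection{The excursion set near the orbit}

Use the coordinates $t_i=h_i/h_0$ on the projective space. Let $\alpha_l$ be the coefficient of $h_0^{3-l}h_1^l$ in $Z_1$, and $\beta_l$ that of $h_0^{4-l}h_1^l$ in $Z_2$. Their variances are $\binom3l$ and $\binom4l$. Write
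\[
 (1+t_1^2)^4\{I(t_1,0,\dots,0)-1\}=\sum_lf_lt_1^l .
\]
Then
\begin{equation}\label{f}
\begin{aligned}
 f_0&=\alpha_0^2+\beta_0^2-1,\qquad f_1=2(\alpha_0\alpha_1+\beta_0\beta_1),\\
 f_2&=\alpha_0^2+\alpha_1^2+2\alpha_0\alpha_2+\beta_1^2+2\beta_0\beta_2-4,\\
 f_3&=2(\alpha_0\alpha_1+\alpha_0\alpha_3+\alpha_1\alpha_2+\beta_0\beta_3+\beta_1\beta_2).
\end{aligned}
\end{equation}
At $\xi_*$ the polynomial is $-kt_1^4-\frac{55}{16}t_1^6-t_1^8$, with $k=63/16$. Hence the origin is the unique maximizer of $I$ on the projective space.

We fix the frame by the $2q-3$ conditions
\begin{equation}\label{slice}
 f_3=0,\qquad L_i=\tfrac12\partial_iI(0)=0,\qquad L_i'=\tfrac12\partial_1\partial_iI(0)=0
 \qquad(2\le i\le m).
\end{equation}
At $\xi_*$, the derivative of $(f_3,L_i,L_i')$ with respect to the rotations in the planes $(0,1)$, $(0,i)$, $(1,i)$ is diagonal, with entries of absolute values $4k$, $3$, $3$. By the inverse function theorem, each $\xi$ near the orbit has exactly one frame in which it is near $\xi_*$ and satisfies (\ref{slice}). By the area formula and rotation invariance, we may therefore integrate over the slice (\ref{slice}), with the weight $\Omega_q\Omega_{q-1}$ times a Jacobian which tends to $4k\cdot9^{q-2}$ at $\xi_*$.

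Given $(\alpha,\beta)$, the variables $L_i,L_i'$ are linear in the other coefficients. At the value of $(\alpha,\beta)$ belonging to $\xi_*$, they are independent, with variances $3$ and $6+\frac32\cdot4=12$. For $\xi/c$, their conditional density at zero is thus $(c^2/12\pi)^{q-2}$ at that value, and it varies continuously. Under this conditioning the other coefficients of $\xi/c$ are $O_\Pr(1/c)$.

Next we evaluate $F$ on the slice. The set $M_1$ is homotopy equivalent to the subset $\{I\ge1\}$ of the projective space, by contracting each arc in $\theta$ to its midpoint. For $\xi$ near $\xi_*$, this subset lies near the origin, where $I$ is strictly concave in $(t_2,\dots,t_m)$. So it is homotopy equivalent to $\{\Phi\ge0\}$, where
\[
 \Phi(t_1)=(1+t_1^2)^4\Bigl(\max_{t_2,\dots,t_m}I-1\Bigr)
\]
and the maximum is taken locally. By (\ref{slice}),
\[
 \Phi(t)=f_0+f_1t+f_2t^2-(k+o(1))t^4,\qquad\Phi''''(t)=-24k+o(1),
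\]
as $(t,\xi)\to(0,\xi_*)$. Thus, almost everywhere, $F=1$ if $\Phi$ has four zeros, and $F=0$ otherwise. In the first case $\Phi''$ has two zeros and $\Phi'$ has three. This gives successively
\begin{equation}\label{cusp}
 f_2>0,\qquad f_1=O(f_2^{3/2}),\qquad f_0=O(f_2^2).
\end{equation}
The quartic $f_0+f_1t+f_2t^2-kt^4$ has four real zeros when $(f_0,f_1)$ is inside the closed curve
\[
 (f_2t^2-3kt^4,\ 4kt^3-2f_2t),\qquad t^2\le f_2/(2k).
\]
The enclosed area is $\frac{8\sqrt2}{105}k^{-3/2}f_2^{7/2}$.

\subsection{Evaluation of the constant}

For $\xi/c$, the density of $(\alpha,\beta)$ is $c^9(2\pi)^{-9/2}864^{-1/2}e^{-c^2Q/2}$, where
\[
 Q=\sum_l\alpha_l^2\Big/\binom3l+\sum_l\beta_l^2\Big/\binom4l .
\]
We use $(f_0,\dots,f_3,\beta)$ as coordinates. At $\xi_*$, the Jacobian of $\alpha\mapsto(f_0,\dots,f_3)$ is $16$, and $\partial Q/\partial f_2=1/4$. Put $\delta=\beta_1^2-3/2$. On $f_0=\dots=f_3=0$, (\ref{f}) gives, to the order needed,
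\begin{gather*}
 \alpha_0^2=1-\beta_0^2,\qquad\alpha_1\simeq-\beta_0\beta_1,\\
 2\alpha_0\alpha_2\simeq\tfrac32-\delta-\tfrac12\beta_0^2-2\beta_0\beta_2,\qquad
 \alpha_3\simeq\beta_1(\tfrac74\beta_0-\beta_2).
\end{gather*}
Hence, up to terms of the third order,
\[
 Q=\frac{25}{16}+\frac12\bigl(\beta_1-\sqrt{3/2}\bigr)^2+\frac{165}{32}\beta_0^2
 -\frac{23}4\beta_0\beta_2+\frac53\beta_2^2+\frac14\beta_3^2+\beta_4^2 .
\]
The quadratic form is positive definite, with determinant $21/512$.

Rescale $f_0,f_1,f_2$ by $c^{-4},c^{-3},c^{-2}$, and the deviation of $\beta$ from its value $\beta_*$ at $\xi_*$ by $c^{-1}$. In the region (\ref{cusp}) we have $Q\ge\frac{25}{16}+c_0(f_2+\|\beta-\beta_*\|^2)$, so dominated convergence applies. Collecting the factors, we find
\begin{align*}
 T(c)-P(c)\sim{}&\Omega_q\Omega_{q-1}\cdot4k\Bigl(\frac{9c^2}{12\pi}\Bigr)^{q-2}
 \cdot\frac{c^9e^{-25c^2/32}}{16(2\pi)^{9/2}\sqrt{864}}
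 \cdot\frac{(2\pi)^{5/2}}{c^5\sqrt{21/512}}\\
 &\times\frac{8\sqrt2}{105\,k^{3/2}}\int_0^\infty f_2^{7/2}e^{-c^2f_2/8}df_2\\
 ={}&\Omega_q\Omega_{q-1}\Bigl(\frac3{4\pi}\Bigr)^{q-2}\frac{2^{13}}{189\,\pi^{3/2}}\;
 c^{2q-9}e^{-25c^2/32}.
\end{align*}
Since $\Omega_q\Omega_{q-1}=2(2\pi)^{q-1}/(q-2)!$, the theorem follows. \qed

\end{document}
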